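\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\thetheorem}{\thesubsection}
\renewcommand{\thelemma}{\thesubsection}
\renewcommand{\theproposition}{\thesubsection}
\newcommand{\sub}[1]{\par\vspace{.5cm}\refstepcounter{subsection}\noindent{\bf\thesubsection\ #1}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{$\blacksquare$\par}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\hfrak}{{\mathfrak h}}
\newcommand{\tfrak}{{\mathfrak t}}
\newcommand{\Uc}{{\check U}}
\newcommand{\Bc}{{\check B}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
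\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pt}{{\pi_\Theta}}
\newcommand{\Tt}{{T'_\Theta}}
\newcommand{\PZ}{P_{Z(\Bc)}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Vt}{V^{\mathrm{top}}}
\newcommand{\Vb}{V^{\mathrm{bot}}}
\newcommand{\kow}{{\varDelta}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\adr}{ad_r}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{The center of quantum symmetric pair coideal subalgebras via antitriangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolb and Letzter showed that a quantum symmetric pair coideal subalgebra has a polynomial
center, with a basis indexed by a monoid of dominant weights. This paper gives a short proof,
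uniform in the symmetric pair and in the parameters. It needs neither the classification of
spherical modules nor the universal $K$-matrix.
\end{abstract}

\begin{center}
{\Large Introduction}
\end{center}

Let $\gfrak$ be a complex semisimple Lie algebra and let $\gfrak^\theta$ be the subalgebra fixed
by an involution $\theta$. G.~Letzter \cite{L99}, \cite{L02} constructed quantum analogs $\Bc$ of
$U(\gfrak^\theta)$ as left coideal subalgebras of the simply connected quantized enveloping
algebra $\Uc$ of $\gfrak$. The center $Z(\Bc)$ has become a standard tool in their representation
theory, see for instance \cite{SZ}, \cite{SW}. It was determined by S.~Kolb and G.~Letzter
\cite{KL}.

\medskip

\noindent{\bf Theorem:} The algebra $Z(\Bc)$ is isomorphic to a polynomial ring with
$\rk(\gfrak^\theta)$ generators. It has a basis of elements $z_\mu\in(\adr\Uc)\tau(2\mu)$, where
$\mu$ runs through the monoid $\PZ$ of dominant weights defined in (\ref{PZ}).

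\medskip

\noindent In \cite{KL} the basis elements lie in $(\adr\Uc)\tau(2\mu)$ up to lower terms. The
sharper form stated here is found in \cite{K20}.

We know of two earlier proofs. In both, the hard part is to produce enough central elements. The
proof in \cite{KL} starts from a spherical vector in the locally finite part of $\Uc$ and corrects
it repeatedly until it lies in $\Bc$. This requires the classification of spherical modules, the
shape of their spherical vectors, and estimates for an equivariant projection $\Uc\to\Bc$ coming
from the quantum Iwasawa decomposition. The second proof, due to Kolb \cite[Section 4]{K20},
obtains the central elements as quantum traces of the universal $K$-matrix. It rests on the
construction of that matrix \cite{BW}, \cite{BK}, and on the theorem that its two-leg version has
one leg in $\Bc$. Kolb and M.~Yakimov \cite{KY} recently simplified the construction of the main
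factor, the quasi $K$-matrix, by developing a theory of short star products for $\Bc$.

The proof below uses none of these results. Beyond the definition of $\Bc$ it uses only
Letzter's monomial basis and the form of the coproduct of the generators. About $\Uc$ it uses the
$R$-matrix and the work of A.~Joseph and Letzter on the locally finite part \cite{JL}, on which
both earlier proofs also depend.

We measure an element of $\Uc$ by a degree, which the adjoint action does not raise, and by a
depth, which records its lowest weights. The two agree on $\Bc$. Next we define a space $\cZ$ of
candidates for central elements. They come from matrices which commute with $\Bc$ on a simple
$\Uc$-module and vanish on one side of the antidiagonal. Linear algebra shows that each simple
module carries at most one such matrix up to scalars, and that degree and depth agree on $\cZ$ as
well. The main step, Proposition \ref{lift}, approximates an element which commutes with $\Bc$ to
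leading order by an element of $\cZ$. Three short applications of it give $Z(\Bc)\subseteq\cZ$,
the opposite inclusion, and the existence of the $z_\mu$.

Several ingredients are borrowed, although we include their proofs. The degree, the subalgebra
$\cP$ of Section \ref{degdep}, and the leading terms of the $z_\mu$ all occur in \cite{KL}. So
does the idea of bounding the degree of a commutator in $\Bc$ by its weights and then lifting an
invariant from a graded module \cite[Lemma 8.2]{KL}. Versions of $\cP$ and of the algebra $\cA$
of leading terms are also basic to \cite{KY}. Lemma \ref{finite} is due to Letzter \cite{L00}.
The map $\ell$ of Section \ref{matrices} goes back to \cite{Dr}, \cite{Cal}, and Kolb \cite{K08}
used it to attach matrices to central elements. The description of $\PZ$ by a diagram
automorphism appears in \cite{K20}. What we add is the characterization of the center by
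antitriangular matrices, and the observation that one lifting argument proves both that these
matrices exist and that they give elements of $\Bc$.

There are five sections. The first fixes notation and states the quoted results. Section
\ref{degdep} compares degree and depth, and Section \ref{matrices} introduces $\cZ$. The basis
of $Z(\Bc)$ is obtained in Section \ref{basis} and the polynomial generators in Section
\ref{poly}. An appendix lists the notation.

\section{Preliminaries}

We write $\N$ for the nonnegative integers and $[a,c]=ac-ca$. The conventions for $\Uc$ and $\Bc$
are those of \cite{KL}.

\sub{The quantized enveloping algebra.}
Fix a Cartan subalgebra $\hfrak$ of $\gfrak$ and simple roots $\pi=\{\alpha_1,\dots,\alpha_n\}$.
Let $P$ be the weight lattice, $P^+$ the set of dominant weights, and $Q^+=\N\pi$. Write
$\lambda\le\mu$ if $\mu-\lambda\in Q^+$. Let $w_0$ be the longest element of the Weyl group and
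$\rho$ the half sum of the positive roots.

The ground field is $\cC=\C(q^{1/M})$, where $q$ is an indeterminate and $M(P,P)\subseteq
2{\mathbb Z}$. The algebra $\Uc$ has generators $x_i$, $y_i$, and $\tau(\lambda)$ for
$\lambda\in P$, with $\tau(\lambda)\tau(\mu)=\tau(\lambda+\mu)$. Put $t_i=\tau(\alpha_i)$ and
$q_i=q^{(\alpha_i,\alpha_i)/2}$. An element $a$ has weight $\beta$ if
$\tau(\lambda)a\tau(-\lambda)=q^{(\lambda,\beta)}a$ for all $\lambda$. The generators $x_i$ and
$y_i$ have weights $\alpha_i$ and $-\alpha_i$. They satisfy the quantum Serre relations and
$[x_i,y_j]=\delta_{ij}(t_i-t_i^{-1})/(q_i-q_i^{-1})$. The $\tau(\lambda)$ are grouplike, and
\begin{align*}
\kow x_i=x_i\ot1+t_i\ot x_i,\qquad \kow y_i=y_i\ot t_i^{-1}+1\ot y_i.
\end{align*}
The counit is $\vep$. The antipode $\sigma$ satisfies $\sigma(x_i)=-t_i^{-1}x_i$,
$\sigma(y_i)=-y_it_i$, and $\sigma^2(u)=\tau(-2\rho)u\tau(2\rho)$. For $\mu\in P^+$ let $V(\mu)$
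be the simple left module of highest weight $\mu$.

Let $U^+$, $U^-$, $G^+$, $G^-$, $\Uc^0$ be the subalgebras generated by the $x_i$, the $y_i$, the
$x_it_i^{-1}$, the $y_it_i$, and the $\tau(\lambda)$, respectively. Subscripts denote weight
spaces. By the triangular decomposition, $\Uc$ is the direct sum of the {\it cells}
\begin{align}\label{cell}
\Uc(\alpha,\beta,\gamma)=G^-_{-\alpha}U^+_\beta\tau(\gamma)
=U^-_{-\alpha}G^+_\beta\tau(\alpha+\beta+\gamma),\qquad \alpha,\beta\in Q^+,\ \gamma\in P.
\end{align}
Set $\Uc_{[\lambda]}=U^-G^+\tau(\lambda)$, and let $a_{[\lambda]}$ be the component of $a\in\Uc$
in $\Uc_{[\lambda]}$.

\sub{The adjoint action.}
The formula $(\adr u)a=\sigma(u_{(1)})au_{(2)}$ defines a right action of $\Uc$ on itself and on
$\End V(\mu)$. In both cases
\begin{align}\label{adcomm}
(\adr c)a-\vep(c)a=\sigma(c_{(1)})[a,c_{(2)}],\qquad ac=c_{(1)}\big((\adr c_{(2)})a\big).
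\end{align}
A vector is called invariant under a subalgebra $C$ if $C$ acts on it by $\vep$. Suppose that
$\kow C\subseteq\Uc\ot C$. Then (\ref{adcomm}) shows that $a$ is $C$-invariant if and only if $a$
commutes with $C$.

The defining relations give
\begin{align}\label{filt}
\Uc_{[\lambda]}\Uc_{[\lambda']}\subseteq\sum_{\eta\le\lambda+\lambda'}\Uc_{[\eta]},\qquad
(\adr\Uc)\Uc_{[\lambda]}\subseteq\sum_{\eta\le\lambda}\Uc_{[\eta]}.
\end{align}
Keep only the terms $\eta=\lambda+\lambda'$ and $\eta=\lambda$, respectively. Then
$\Uc_{[\lambda]}$ becomes a right $\Uc$-module $\Gr_\lambda$, and
$\Gr=\bigoplus_\lambda\Gr_\lambda$ becomes an algebra. This is the graded algebra of the
Joseph--Letzter filtration. We quote the following from \cite[4.10, 4.12]{JL}, see also
\cite[7.1]{Jos}. These sources use the left adjoint action, which the antipode converts into the
right one.

\begin{theorem}\label{JL}
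\begin{enumerate}
\item[(i)] If a nonzero $a\in\Gr_\lambda$ generates a finite-dimensional submodule, then
$\lambda\in2P^+$ and $a$ lies in the submodule generated by $\tau(\lambda)$.
\item[(ii)] The algebra $\Gr$ has no zero divisors.
\end{enumerate}
\end{theorem}

\sub{Classical symmetric pairs.}
After conjugation, $\theta$ is maximally split in the sense of \cite[Section 7]{L02}. Let $\Theta$
be the induced involution of $P$ and $P^\Theta$ its fixed lattice. Set $\pt=\pi\cap P^\Theta$, and
let $w_0'$ be the longest element of the Weyl group of $\pt$. Then $\Theta=-w_0'p$ for a diagram
automorphism $p$ which preserves $\pt$ and hence commutes with $w_0'$. The map $-w_0$ preserves
$\pt$ too. Indeed, $\pt$ is the type of a minimal parabolic subalgebra of the associated real
form, and such a subalgebra is conjugate to its opposite. Define
\begin{align}\label{PZ}
\PZ=\{\mu\in P^+\,|\,\Theta(w_0'\mu)=w_0\mu\}=\{\mu\in P^+\,|\,-w_0p(\mu)=\mu\}.
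\end{align}
As $\Theta$ fixes $\mu-w_0'\mu$, the condition is equivalent to
$\Theta(\mu)=\mu+w_0\mu-w_0'\mu$, which is the form used in \cite{KL}.

Let $\lambda\mapsto|\lambda|$ be the {\it linear} form on $\Q\pi$ with $|\alpha_i|=0$ for
$\alpha_i\in\pt$ and $|\alpha_i|=1$ otherwise. The preceding remarks give
\begin{align}\label{signs}
|w_0'\lambda|=|\lambda|,\qquad |\Theta\lambda|=|w_0\lambda|=-|\lambda|.
\end{align}
Set $\Gamma=Q^++P^\Theta$. For $\gamma\in\Gamma$ we have $|\gamma|\in\N$, and $|\gamma|=0$ if and
only if $\gamma\in P^\Theta$.

\sub{Quantum symmetric pairs.}
Let $\cM$ be the subalgebra generated by the $x_i,y_i,t_i^{\pm1}$ with $\alpha_i\in\pt$, and put
$\cM^+=\cM\cap U^+$. Let $\Tt=\tau(P^\Theta)$, and let $\cH$ be the Hopf subalgebra generated by
$\cM$ and $\Tt$. The algebra $\Bc$ is generated by $\cH$ and the elements
\begin{align*}
B_i=y_it_i+d_i\tilde\theta(y_i)t_i+s_it_i,\qquad\alpha_i\notin\pt.
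\end{align*}
Here $d_i\ne0$ and $s_i$ are any parameters allowed in \cite[Section 7]{L02}. The element
$\tilde\theta(y_i)\in G^+$ is a nonzero vector of weight $-\Theta(\alpha_i)$ in the
finite-dimensional simple $\cM$-module $(\adr\cM)(t_{p(i)}^{-1}x_{p(i)})$. It therefore generates
this module, so that
\begin{align}\label{xp}
x_{p(i)}\in\cM\,\tilde\theta(y_i)\,\cM\,t_{p(i)}.
\end{align}
Put $B_i=y_it_i$ for $\alpha_i\in\pt$. For $I=(i_1,\dots,i_k)$ write $B_I=B_{i_1}\cdots B_{i_k}$,
$(yt)_I=y_{i_1}t_{i_1}\cdots y_{i_k}t_{i_k}$, and $\wt I=\alpha_{i_1}+\dots+\alpha_{i_k}$. Choose
a set $\cI$ of multiindices for which the $(yt)_I$ form a basis of $G^-$. We quote two facts from
\cite[Section 7]{L02}:
\begin{align}
\Bc&=\bigoplus_{I\in\cI}B_I\cM^+\Tt,\label{PBW}\\
\kow B_i&\in t_i\ot B_i+\Uc\ot\cH.\label{coprod}
\end{align}
In particular, $\Bc$ is a left coideal subalgebra. So is the algebra $\cA$ generated by $\cH$ and
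$G^-$, because $\kow(y_it_i)=y_it_i\ot1+t_i\ot y_it_i$.

\sub{Invariant vectors.}
The next lemma, a case of a result in \cite{L00}, makes Theorem \ref{JL} applicable to
$\Bc$-invariants.

\begin{lemma}\label{finite}
Let $v$ be a $\Bc$-invariant vector in a right $\Uc$-module which is the sum of its weight spaces.
Then $v\Uc$ is finite dimensional.
\end{lemma}

\begin{proof}
The space $X=v\Uc^0$ is finite dimensional and stable under $\Uc^0$ and $\cM$. For
$\alpha_i\notin\pt$, invariance under $B_i$ gives $vy_i+d_iv\tilde\theta(y_i)\in X$. Since $y_i$
and $\tilde\theta(y_i)$ are weight vectors and $d_i\neq0$, we obtain
\begin{align*}
Xy_i\subseteq X+X\tilde\theta(y_i)\subseteq XU^+,\qquad
X\tilde\theta(y_i)\subseteq X+Xy_i\subseteq XU^-.
\end{align*}
The first inclusion and the relation for $[x_i,y_j]$ show that $XU^+$ is a $\Uc$-submodule. The
same relation shows that $XU^-$ is $\cM$-stable. The second inclusion and (\ref{xp}) then give
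$Xx_j\subseteq XU^-$ for all $j$, so $XU^-$ is a submodule as well. Hence $v\Uc=XU^+=XU^-$. This
module has finite-dimensional weight spaces, and each of its weights lies between two weights of
$X$.
\end{proof}

\section{Degree and depth}\label{degdep}

This section defines two measures of size on $\Uc$. They satisfy an inequality on a subalgebra
$\cP$ containing $\Bc$, and they coincide on $\Bc$.

\sub{The subalgebra $\cP$.}
For $a\in\Uc$ define the {\it degree} and the {\it depth} by
\begin{align*}
\deg a&=\max\{|\lambda|\,:\,a_{[\lambda]}\ne0\},\\
\dep a&=\max\{-|\beta|\,:\,a\mbox{ has a nonzero component of weight }\beta\},
\end{align*}
with $\max\emptyset=-\infty$. Both are subadditive on products. By (\ref{filt}) the adjoint action
does not raise the degree. The {\it leading term} $a^\circ$ is the sum of the weight components of
$a$ of maximal depth. For nonzero $a$ and $c$ we have
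\begin{align}\label{lead}
\dep[a,c]<\dep a+\dep c\quad\Longleftrightarrow\quad[a^\circ,c^\circ]=0.
\end{align}

Let $\cP$ be the sum of the cells $\Uc(\alpha,\beta,\gamma)$ with $\gamma\in\Gamma$. Moving $x_i$
past $y_jt_j$ only produces a scalar factor and a multiple of $t_i^2-1$. Hence $\cP$ is the
subalgebra generated by $\Tt$ and all $x_i$, $y_it_i$, $t_i$. Note that
$\tilde\theta(y_i)t_i\in U^+\tau(\alpha_i+\Theta\alpha_i)$. Checking on generators, one finds
\begin{align}\label{Pfacts}
\Bc\subseteq\cP,\qquad\kow\cP\subseteq\cP\ot\cP,\qquad\deg\sigma(a)\le0\ \mbox{ for }a\in\cP.
\end{align}
A nonzero element of $\Uc(\alpha,\beta,\gamma)$ has depth $|\alpha|-|\beta|$ and degree
$|\alpha|+|\beta|+|\gamma|$. Therefore
\begin{align}\label{ineq}
\dep a\le\deg a\quad\mbox{and}\quad\deg a\in\N\qquad\mbox{for }0\ne a\in\cP.
\end{align}
Depth and degree agree on a cell of $\cP$ exactly when $|\beta|=|\gamma|=0$, that is, when the
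cell lies in $G^-\cM^+\Tt$.

\sub{Degree and depth on $\Bc$.}
The basis (\ref{PBW}) enters the proof only through the following lemma.

\begin{lemma}\label{Blemma}
\begin{enumerate}
\item[(i)] If $0\ne b\in\Bc$, then $\dep b=\deg b$ and $b^\circ\in\cA$.
\item[(ii)] If $a\in\cP$ and $\deg a\le m$, then there is $b\in\Bc$ with $\deg b\le m$ and
$\dep(a-b)<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\deg B_i=|\alpha_i|$ and $B_i^\circ=y_it_i$. Hence for $u\in\cM^+\Tt$
\begin{align}\label{BI}
\deg(B_Iu)\le|\wt I|,\qquad\dep\big(B_Iu-(yt)_Iu\big)<|\wt I|.
\end{align}

(i) Write $b=\sum_{I\in\cI}B_Iu_I$ as in (\ref{PBW}), and let $k$ be the largest $|\wt I|$ with
$u_I\ne0$. The sum $\sum_{|\wt I|=k}(yt)_Iu_I$ is nonzero by the triangular decomposition. By
(\ref{BI}) it equals $b^\circ$, and $k=\dep b\le\deg b\le k$.

(ii) Decompose $a$ into cells. By (\ref{ineq}), a component of depth at least $m$ has depth and
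degree equal to $m$. So the sum of these components has the form $\sum_{|\wt I|=m}(yt)_Iu_I$ with
$u_I\in\cM^+\Tt$. Take $b=\sum B_Iu_I$.
\end{proof}

\section{Antitriangular matrices}\label{matrices}

We recall how the $R$-matrix turns endomorphisms of $V(\mu)$ into elements of $\Uc$. Under this
map, membership in $\cP$ becomes the vanishing of certain matrix entries. This leads to a short
list of candidates for central elements.

\sub{From matrices to elements of $\Uc$.}\label{ellsec}
Fix $\mu\in P^+$ and put $V=V(\mu)$. Let $\pr_\nu$ be the projection onto the weight space
$V_\nu$. Any $K\in\End V$ is the sum of its blocks $\pr_\nu K\pr_{\nu'}$. Such a block has weight
$\nu-\nu'$, so $\dep K$ and $K^\circ$ are defined as before. Call $K$ {\it antitriangular} if
\begin{align*}
\pr_\nu K\pr_{\nu'}=0\qquad\mbox{whenever }\nu+\nu'\notin\Gamma.
\end{align*}

By \cite[7.1--7.3]{Jan} there are bases $\{f_j\}$ of $U^-$ and $\{e_j\}$ of $U^+$, of weights
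$-\beta_j$ and $\beta_j$ and with $f_0=e_0=1$, such that $R=(\sum_jf_j\ot e_j)\kappa$ satisfies
$\kow(u)R=R\kow^{\mathrm{op}}(u)$. Here $\kappa$ acts by $q^{-(\lambda,\lambda')}$ on a tensor
product of vectors of weights $\lambda$ and $\lambda'$. If the second leg acts on a
finite-dimensional module $W$, then the sum is finite and $\kappa=\sum_\xi\tau(-\xi)\ot\pr_\xi$.
Thus $RR_{21}$ is an element of $\Uc\ot\End W$ which commutes with all $\kow(u)$. The functional
$\phi_K(u)=\tr_V(\tau(2\rho)K\sigma^{-1}(u))$ is a sum of matrix coefficients of the dual of $V$.
We may therefore define $\ell(K)=(\id\ot\phi_K)(RR_{21})$. Explicitly,
\begin{align}\label{ell}
\ell(K)=\sum_{\xi,j,k}\tr_V\big(\pr_\xi\,\sigma^{-1}(e_j)\tau(2\rho)K\sigma^{-1}(f_k)\big)\,
f_j\tau(\xi)e_k\tau(\xi-\beta_k),
\end{align}
where $\xi$ runs over the weights of $V$.

\begin{lemma}\label{elllemma}
\begin{enumerate}
\item[(i)] The map $\ell$ commutes with the right adjoint action, and $\ell(K)_{[\lambda]}=0$
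unless $\lambda\le2\mu$.
\item[(ii)] The map $K\mapsto\ell(K)_{[2\mu]}$ is an isomorphism from $\End V$ onto the submodule
of $\Gr_{2\mu}$ generated by $\tau(2\mu)$. Moreover, $\ell(\End V)=(\adr\Uc)\tau(2\mu)$.
\item[(iii)] If $K$ is antitriangular, then $\ell(K)\in\cP$. If $\ell(K)_{[2\mu]}\in\cP$, then $K$
is antitriangular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $RR_{21}=\sum r\ot r'$. Evaluate
$(\sigma(u_{(1)})\ot1)RR_{21}\kow(u_{(2)})(1\ot\sigma(u_{(3)}))$ before and after exchanging the
two middle factors. This gives
\begin{align*}
\sum(\adr u)r\ot r'=\sum r\ot u_{(1)}r'\sigma(u_{(2)}).
\end{align*}
Cyclicity of the trace and $\sigma^{-1}(u)\tau(2\rho)=\tau(2\rho)\sigma(u)$ yield
$\phi_K(u_{(1)}r'\sigma(u_{(2)}))=\phi_{(\adr u)K}(r')$. So $\ell$ is equivariant.

Suppose that $K=\pr_\nu K\pr_{\nu'}$. A nonzero term of (\ref{ell}) has $\beta_j=\xi-\nu$ and
$\beta_k=\xi-\nu'$. By (\ref{cell}) it lies in
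\begin{align}\label{block}
\Uc(\xi-\nu,\,\xi-\nu',\,\nu+\nu')\subseteq\Uc_{[2\xi]}.
\end{align}
Since $\xi\le\mu$, the second claim follows.

(ii) The map is a module homomorphism by (i). By (\ref{block}), $\ell(K)_{[2\mu]}$ is the part of
(\ref{ell}) with $\xi=\mu$. The elements $f_j\tau(\mu)e_k\tau(\mu-\beta_k)$ are linearly
independent. Their coefficients are
$v_\mu^*(\sigma^{-1}(e_j)\tau(2\rho)K\sigma^{-1}(f_k)v_\mu)$, where $v_\mu$ is a highest weight
vector and $v_\mu^*$ its coordinate function. The vectors $\sigma^{-1}(f_k)v_\mu$ span $V$, and
the functionals $v_\mu^*\sigma^{-1}(e_j)$ span $V^*$. Hence the map is injective. Its image is
finite dimensional and contains $\tau(2\mu)$, because $\ell(\pr_\mu)=q^{(2\rho,\mu)}\tau(2\mu)$.
By Theorem \ref{JL}(i) the image is generated by $\tau(2\mu)$. Consequently $\pr_\mu$ generates
$\End V$, which gives the last claim.

(iii) The first claim follows from (\ref{block}). For the second, let $K^\gamma$ be the sum of the
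blocks of $K$ with $\nu+\nu'=\gamma$. By (\ref{block}), the component of $\ell(K)_{[2\mu]}$ in
$G^-U^+\tau(\gamma)$ is $\ell(K^\gamma)_{[2\mu]}$. If $\gamma\notin\Gamma$ this component
vanishes, and then $K^\gamma=0$ by (ii).
\end{proof}

\medskip

Extend $\ell$ linearly to $\bigoplus_{\mu\in P^+}\End V(\mu)$. Parts (i) and (ii) show that
\begin{align}\label{top}
\ell\Big(\sum_\eta K_\eta\Big)_{[2\mu]}\ne0\qquad\mbox{if $\mu$ is maximal with }K_\mu\ne0.
\end{align}
Thus $\ell$ is injective. It preserves weights, and hence it preserves depth.

\sub{Antitriangular matrices commuting with $\Bc$.}
Let $\cK_\mu$ be the space of antitriangular endomorphisms of $V=V(\mu)$ which commute with $\Bc$.

\begin{proposition}\label{Kprop}
\begin{enumerate}
\item[(i)] If $\mu\in\PZ$, then $\End V$ contains an antitriangular weight vector $J$ of depth
$2|\mu|$ which commutes with $\cA$.
\item[(ii)] If $0\ne K\in\cK_\mu$, then $\dep K=2|\mu|$, $\mu\in\PZ$, and $\cK_\mu=\cC K$.
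\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{signs}) the weights $\nu$ of $V$ satisfy $-|\mu|\le|\nu|\le|\mu|$. Let $\Vt$ and $\Vb$ be
the sums of the weight spaces with $|\nu|=|\mu|$ and $|\nu|=-|\mu|$. They are the $\cM$-modules
generated by the highest and the lowest weight vector. So they are simple, with lowest weights
$w_0'\mu$ and $w_0\mu$.

Consider a nonzero $\cM$-linear map $J:\Vt\to\Vb$, extended by zero on the other weight spaces. If
it exists, it is unique up to a scalar and sends the weight $w_0'\mu+\beta$ to $w_0\mu+\beta$, for
$\beta\in\N\pt$. Thus it is a weight vector of depth $2|\mu|$. For $\alpha_i\notin\pt$ both
$Jy_it_i$ and $y_it_iJ$ vanish. Hence $J$ commutes with $\cA$ if and only if it commutes with
$\Tt$, that is, if and only if $\Theta$ negates $w_0\mu-w_0'\mu$. Since
$|w_0\mu+w_0'\mu+2\beta|=0$, the map $J$ is antitriangular if and only if $\Theta$ fixes
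$w_0\mu+w_0'\mu$. Together these two conditions say exactly that $\mu\in\PZ$.

(i) If $\mu\in\PZ$, then $w_0'\mu$ and $w_0\mu=\Theta(w_0'\mu)$ have the same inner products with
the roots in $\pt$. So $\Vt\cong\Vb$ as $\cM$-modules, and $J$ exists.

(ii) Take leading terms in the equations $[K,B_i]=0$ and $[K,c]=0$ for $c\in\cH$. This shows that
$K^\circ$ commutes with $\cA$. Its image is then a nonzero $G^-$-submodule of $V$, and so contains
the lowest weight vector. Hence $\pr_{w_0\mu}K^\circ\pr_{\nu'}\ne0$ for some $\nu'$.
Antitriangularity gives $|\nu'|\ge-|w_0\mu|=|\mu|$. Therefore $\dep K=2|\mu|$, and $K^\circ$ is a
map $J$ as above. It is antitriangular and commutes with $\cA$, so $\mu\in\PZ$. Finally, any
$K'\in\cK_\mu$ differs from a multiple of $K$ by an element of $\cK_\mu$ of depth less than
$2|\mu|$. By what we just proved, that element is zero.
\end{proof}

\medskip

Define
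\begin{align*}
\cZ=\bigoplus_{\mu\in P^+}\ell(\cK_\mu).
\end{align*}
By Lemma \ref{elllemma} and (\ref{adcomm}), the space $\cZ$ lies in $\cP$ and commutes with $\Bc$.
Let $z=\sum\ell(K_\mu)\in\cZ$ be nonzero, and let $k$ be the largest $2|\mu|$ with $K_\mu\ne0$.
Then $\dep z=k$ by the proposition, and $\deg z\le k$ by Lemma \ref{elllemma}(i). With
(\ref{ineq}) this gives
\begin{align}\label{Zeq}
\dep z=\deg z\qquad\mbox{for all }z\in\cZ.
\end{align}

\section{The center $Z(\Bc)$ and its basis}\label{basis}

We first approximate elements which commute with $\Bc$ to leading order by elements of $\cZ$. We
then apply this result three times to determine the center.

\sub{Lifting almost central elements.}
The hypothesis of the next proposition concerns depth, and the conclusion concerns degree.

\begin{proposition}\label{lift}
Let $a\in\cP$ and $m\in\Q$. Suppose that
\begin{align}\label{hyp}
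[a,c]\in\Bc\quad\mbox{and}\quad\dep[a,c]<m+\dep c\qquad\mbox{for all nonzero }c\in\Bc.
\end{align}
Then there is $z\in\cZ$ with $\dep(a-z)\le\deg(a-z)<m$.
\end{proposition}

\begin{proof}
By Lemma \ref{Blemma}(i), the hypothesis gives $\deg[a,c]<m$ for $c\in\cH$ and $\deg[a,B_i]<m+1$
for $\alpha_i\notin\pt$. We claim that
\begin{align}\label{almost}
\deg\big((\adr c)a-\vep(c)a\big)<m\qquad\mbox{for all }c\in\Bc.
\end{align}
The elements of degree less than $m$ form an $(\adr\Uc)$-submodule, so it is enough to treat
generators. For $c\in\cH$ the claim is immediate from (\ref{adcomm}). By (\ref{coprod}) and
(\ref{Pfacts}) we can write $\kow B_i=t_i\ot B_i+\sum_ju_j\ot c_j$ with $u_j\in\cP$ and
$c_j\in\cH$. Then
\begin{align*}
(\adr B_i)a-\vep(B_i)a=t_i^{-1}[a,B_i]+\sum_j\sigma(u_j)[a,c_j].
\end{align*}
Since $\deg t_i^{-1}=-1$ and $\deg\sigma(u_j)\le0$, the claim follows.

It remains to find $z$ for any $a\in\cP$ satisfying (\ref{almost}). If $\deg a<m$, take $z=0$.
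Otherwise consider the $\lambda$ with $a_{[\lambda]}\ne0$ and $|\lambda|\ge m$, and choose one of
greatest height. Here height means the sum of all coefficients with respect to $\pi$. Then
$a_{[\eta]}=0$ for all $\eta>\lambda$. So (\ref{filt}) and (\ref{almost}) show that
$a_{[\lambda]}$ is a $\Bc$-invariant vector of $\Gr_\lambda$. It generates a finite-dimensional
submodule by Lemma \ref{finite}. Theorem \ref{JL}(i) and Lemma \ref{elllemma}(ii) now give
\begin{align*}
\lambda=2\mu,\qquad a_{[\lambda]}=\ell(K)_{[2\mu]}
\end{align*}
for some $\mu\in P^+$ and some $\Bc$-invariant $K\in\End V(\mu)$. As $\cP$ is a sum of cells, it
contains $a_{[\lambda]}$. Hence $K\in\cK_\mu$ by Lemma \ref{elllemma}(iii).

Replace $a$ by $a-\ell(K)$, which again lies in $\cP$ and satisfies (\ref{almost}), and repeat.
Each step removes the component $a_{[\lambda]}$ and otherwise changes only components of smaller
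height. The weights chosen in successive steps are therefore distinct, dominant, and of bounded
height. There are finitely many such weights, so the process stops with $\deg(a-z)<m$ for some
$z\in\cZ$. The bound on the depth is (\ref{ineq}).
\end{proof}

\sub{Identifying the center.}
We can now show that the candidates are exactly the central elements, and that there are enough of
them.

\begin{theorem}\label{main}
One has $Z(\Bc)=\cZ$. The space $\cK_\mu$ is one dimensional for $\mu\in\PZ$ and zero otherwise.
\end{theorem}

\begin{proof}
{\it Step 1: $Z(\Bc)\subseteq\cZ$.} An element $a\in Z(\Bc)$ satisfies (\ref{hyp}) with $m=0$. So
$\deg(a-z)<0$ for some $z\in\cZ$, and (\ref{ineq}) forces $a=z$.

\medskip

\noindent{\it Step 2: $\cZ\subseteq Z(\Bc)$.} Since $\cZ$ commutes with $\Bc$, we need only show
$\cZ\subseteq\Bc$. Suppose that $z_0\in\cZ\setminus\Bc$. By (\ref{ineq}) the coset $z_0+\Bc$
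contains an element $a$ of least degree $m\in\N$. By Lemma \ref{Blemma}(ii) we may choose it with
$\dep a<m$. For $c\in\Bc$ we have $[a,c]=[a-z_0,c]\in\Bc$, so $a$ satisfies (\ref{hyp}). Let
$z\in\cZ$ be given by Proposition \ref{lift}. From $\deg(a-z)<m$ we get $\deg z=m$. From
$\dep(a-z)<m$ we get $\dep z<m$. This contradicts (\ref{Zeq}).

\medskip

\noindent{\it Step 3: $\cK_\mu\ne0$ for $\mu\in\PZ$.} Take $J$ from Proposition \ref{Kprop}(i) and
put $m=2|\mu|$. By Lemma \ref{elllemma}, $\ell(J)$ is a weight vector in $\cP$ of depth and degree
$m$. It commutes with $\cA$, because $J$ does and $\cA$ is a left coideal subalgebra. Lemma
\ref{Blemma}(ii) gives $b\in\Bc$ with $b^\circ=\ell(J)$. By Lemma \ref{Blemma}(i) and
(\ref{lead}), the element $b$ satisfies (\ref{hyp}). Hence there is $z\in\cZ$ with $\dep(b-z)<m$,
and so $\dep(\ell(J)-z)<m$. Write $z=\sum_\eta\ell(K_\eta)$ with $K_\eta\in\cK_\eta$. Since $\ell$
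preserves depth on $\bigoplus_\eta\End V(\eta)$, we obtain $\dep(J-K_\mu)<m=\dep J$. Thus
$K_\mu\ne0$.

\medskip

The remaining assertions are contained in Proposition \ref{Kprop}(ii).
\end{proof}

\medskip

For $\mu\in\PZ$ fix a nonzero $K_\mu\in\cK_\mu$ and set $z_\mu=\ell(K_\mu)$. These elements form a
basis of $Z(\Bc)$, and $z_\mu\in(\adr\Uc)\tau(2\mu)$ by Lemma \ref{elllemma}(ii).

As an illustration, take $\gfrak=\mathfrak{sl}_2$ with $(\alpha_1,\alpha_1)=2$ and
$\pt=\emptyset$. Let $\mu$ be the fundamental weight. In the basis $v_\mu,y_1v_\mu$ of $V(\mu)$,
the element $B_1-q^{-1}s_1$ acts by the antitriangular matrix
\begin{align*}
K_\mu=\begin{pmatrix}(q-q^{-1})s_1&q^{-2}d_1\\ q&0\end{pmatrix}.
\end{align*}
Formula (\ref{ell}), with $f_1\ot e_1=-(q-q^{-1})y_1\ot x_1$, gives $z_\mu=(q^2-1)B_1$.

\section{Polynomial generators of $Z(\Bc)$}\label{poly}

It remains to count the generators of $\PZ$ and to compare the basis $\{z_\mu\}$ with the
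monomials in the corresponding central elements.

\sub{The monoid $\PZ$.}
By (\ref{PZ}), the set $\PZ$ consists of the dominant weights fixed by the diagram automorphism
$\delta=-w_0p$. It is therefore freely generated by the sums $\nu_1,\dots,\nu_r$ of the
fundamental weights over the orbits of $\delta$. The number of orbits is given by a classical
argument.

\begin{lemma}\label{rank}
One has $r=\rk(\gfrak^\theta)$.
\end{lemma}

\begin{proof}
Since $\Theta=w_0'w_0\delta$, the class of $\theta$ modulo inner automorphisms is $\delta$. Let
$\tfrak$ be a Cartan subalgebra of $\gfrak^\theta$. Its centralizer $\hfrak'$ in $\gfrak$ is a
$\theta$-stable Cartan subalgebra of $\gfrak$ \cite[Proposition 6.60]{Kna}. No root of $\hfrak'$
vanishes on $\tfrak$, so a generic element of $\tfrak$ determines a $\theta$-stable set of simple
roots. The involution $\theta$ permutes this set according to its outer class $\delta$. Hence the
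dimension of $\tfrak=(\hfrak')^\theta$ is the number of orbits of $\delta$.
\end{proof}

\sub{Monomials in the generators.}
The following result completes the proof of the theorem stated in the introduction.

\begin{theorem}
The elements $z_{\nu_1},\dots,z_{\nu_r}$ are algebraically independent and generate $Z(\Bc)$.
Their number is $\rk(\gfrak^\theta)$.
\end{theorem}

\begin{proof}
For $\mu=\sum k_i\nu_i\in\PZ$ put $z^\mu=z_{\nu_1}^{k_1}\cdots z_{\nu_r}^{k_r}$. By Lemma
\ref{elllemma}(i) and (\ref{filt}), we have $(z^\mu)_{[\lambda]}=0$ unless $\lambda\le2\mu$. By
Lemma \ref{elllemma}(ii) and Theorem \ref{JL}(ii), we have $(z^\mu)_{[2\mu]}\ne0$. Expand $z^\mu$
in the basis $\{z_\eta\}$. By (\ref{top}), every maximal $\eta$ which occurs satisfies
$2\eta\le2\mu$. So every $\eta\ne\mu$ which occurs has smaller height than $\mu$, and $z_\mu$
must occur because $(z^\mu)_{[2\mu]}\ne0$. Only finitely many dominant weights have height below a
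given bound. Thus the $z^\mu$ arise from the $z_\mu$ by an invertible triangular transformation,
and they too form a basis of $Z(\Bc)$. The last assertion is Lemma \ref{rank}.
\end{proof}

\section{Appendix: Notation}

\begin{tabbing}
\hspace{3.6cm}\=\kill
Section 1:\\
$\Uc(\alpha,\beta,\gamma)$\> the cell $G^-_{-\alpha}U^+_\beta\tau(\gamma)$\\
$a_{[\lambda]}$\> component of $a$ in $\Uc_{[\lambda]}=U^-G^+\tau(\lambda)$\\
$\Gr_\lambda$\> $\Uc_{[\lambda]}$ with the graded adjoint action\\
$\PZ$\> $\{\mu\in P^+\,|\,\Theta(w_0'\mu)=w_0\mu\}$\\
$|\lambda|$\> sum of the coefficients of $\lambda$ outside $\pt$\\
$\Gamma$\> $Q^++P^\Theta$\\
$\cH$\> algebra generated by $\cM$ and $\Tt$\\
$\cA$\> algebra generated by $\cH$ and $G^-$\\[.2cm]
Section 2:\\
$\deg a$, $\dep a$, $a^\circ$\> degree, depth, and leading term of $a$\\
$\cP$\> sum of the cells with $\gamma\in\Gamma$\\[.2cm]
Section 3:\\
$\ell$\> the map $\End V(\mu)\to\Uc$ given by (\ref{ell})\\
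$\cK_\mu$\> antitriangular $\Bc$-endomorphisms of $V(\mu)$\\
$\cZ$\> $\bigoplus_\mu\ell(\cK_\mu)$\\[.2cm]
Sections 4 and 5:\\
$z_\mu$\> basis vector of $\ell(\cK_\mu)$, for $\mu\in\PZ$\\
$\nu_1,\dots,\nu_r$\> free generators of $\PZ$
\end{tabbing}

\end{document}
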